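\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem~\ref{thm-main}}
\newtheorem*{introcor}{Corollary~\ref{cor-main}}

\theoremstyle{definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\Kbm}[1]{\overline{\mathcal{M}}_{0,0}(#1)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Singularities of spaces of rational curves]{A short proof of
Starr's theorem on spaces of rational curves on low degree
hypersurfaces}
\author{Claude}
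\date{Autonomous unpublished manuscript}

\begin{abstract}
Starr proved that the stack of pairs consisting of a degree $d$
hypersurface in $\PP^n$ and a genus $0$, degree $e$ stable map to it is
an integral, normal, local complete intersection with canonical
singularities when $d+e\leq n$. We give a short proof, which shows that
the singularities are in fact terminal. The point is that every arc of
stable maps to $\PP^n$ lies on an explicit arc of hypersurfaces in which
the maps are unobstructed. No determinantal varieties, degenerations or
inversion of adjunction are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $X\subset\PP^n$ be a complex hypersurface of degree $d$. The space
of smooth rational curves of degree $e$ on $X$ is an open substack of
Kontsevich's proper Deligne--Mumford stack of stable maps $\Kbm{X,e}$,
see \cite{FP}. Suppose that $X$ is general. Harris, Roth and Starr
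\cite{HRS} showed that this stack is an integral local complete
intersection of the expected dimension when $n>2$ and
$d<\frac{n+1}{2}$. Riedl and Yang \cite{RY} established irreducibility
and the expected dimension for all $d\leq n-2$. Much less is known about
the following question, raised in \cite{St}.

\begin{ques}
How singular is $\Kbm{X,e}$ for general $X$? In particular, when is it
canonical, and when is it terminal?
\end{ques}

Write $\PP^N$ for the space of degree $d$ hypersurfaces, and
$C_d\subset\PP^N\times\Kbm{\PP^n,e}$ for the closed substack of pairs
$([X],[f])$ such that $f$ factors through $X$. The main theorem of
\cite{St}, Theorem 7.5, says that for $e\geq 2$ and $d+e\leq n$ this is
an integral, normal, local complete intersection of the expected
dimension with canonical singularities. We give a simpler proof, and it
yields a slightly stronger conclusion.

\begin{introthm}
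Let $d,e\geq 1$ and $d+e\leq n$. Then $C_d$ is an integral, normal,
local complete intersection stack of the expected dimension
$N+(n+1-d)e+n-4$. Its singularities are terminal, and in particular
canonical.
\end{introthm}

\begin{introcor}
Let $e\geq 2$ and $d+e\leq n$, and let $X\subset\PP^n$ be a general
hypersurface of degree $d$. Then $\Kbm{X,e}$ is an integral, normal,
local complete intersection stack of dimension $(n+1-d)e+n-4$ with
terminal singularities.
\end{introcor}

As in \cite{St}, the singularities of a stack are by definition those of
an \'etale cover. We make no claim about coarse moduli spaces.

\subsection{Earlier approaches}
The fibers of $C_d\to\Kbm{\PP^n,e}$ are projective spaces of varying
dimension. Starr expresses the discrepancies of such a family in terms
of a Fitting ideal, and computes them in a model case from a log
resolution of the generic determinantal varieties. He then identifies
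the normal bundle of the locus of multiple covers of lines, and
degenerates $C_d$ to the model case by deformation to the normal cone. A
form of inversion of adjunction carries the result back to $C_d$ near
that locus, and the action of $\mathrm{GL}_{n+1}$ spreads it everywhere.
This occupies Sections 2--7 of \cite{St}. We know of no other proof.

More recently Glas \cite{G} and Glas and Hase-Liu \cite{GH} obtained
canonical and terminal singularities for spaces of maps from smooth
curves to an arbitrary smooth hypersurface. They count points on jet
schemes by the circle method. Their results need $n$ to be exponentially
large in $d$, and do not imply Starr's theorem.

\subsection{Detailed summary}
A discrepancy is automatically positive if the center of the exceptional
divisor meets the smooth locus. We show that $C_d$ has a resolution on
which this holds for every exceptional divisor, so that no discrepancy
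has to be computed.

Section~\ref{sec-cone} treats an arbitrary family $C\to B$ of projective
spaces cut out by linear equations over a smooth base. It has a
resolution which is a projective bundle, and each exceptional divisor is
a union of fibers of this bundle. If every arc in $B$ lifts to the locus
where the equations are transverse, then each of these fibers meets the
preimage of that locus. This one fact gives irreducibility, normality
and terminality.

Section~\ref{sec-arcs} lifts the arcs. Since $d+e\leq n$, an arc of
stable maps of degree $e$ satisfies $d$ independent linear equations
$\ell_1,\dots,\ell_d$. For general linear forms $x,y$, the hypersurface
\[
\ell_1x^{d-1}+\ell_2x^{d-2}y+\dots+\ell_dy^{d-1}=0
\]
is the required lift. Section~\ref{sec-proof} combines the two steps.

Several ingredients are borrowed. The description of $C_d$ by linear
equations and the resolution by a projective bundle are those of
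\cite[\S\S 2, 6]{St}. The displayed form is the standard example of a
hypersurface with an unobstructed line, used for $e=1$ in the proof of
\cite[Thm.~7.2]{St}. Lemma~\ref{lem-pencil} is Castelnuovo's
base-point-free pencil trick, a version of which appears for covers of
lines in \cite[\S 6]{St}. The deduction of the corollary from the
theorem follows \cite{St}. What we add is the arc criterion, together
with the observation that the standard example verifies it for all
stable maps at once. No result of \cite{St} is assumed. Apart from
textbook material, we use only resolution of singularities and the
smoothness and irreducibility of $\Kbm{\PP^n,e}$.

\section{Discrepancies of a projective Abelian cone}\label{sec-cone}

We work over $\CC$. Varieties are irreducible, and $\PP W$ denotes the
space of lines in $W$. An \emph{arc} in a scheme is a $\CC$-morphism to
it from $\Spec\CC[[t]]$. Recall that a normal Gorenstein variety $C$ is
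\emph{terminal} if, for one resolution $v:\wt C\to C$, every
$v$-exceptional prime divisor has positive coefficient in
$K_{\wt C}-v^*K_C$. This does not depend on the resolution
\cite[\S 2.3]{KM}.

\begin{notat}\label{notat-C}
Let $B$ be a smooth variety, $W$ a finite-dimensional vector space,
$\mc P$ a locally free sheaf of rank $r$ on $B$, and
$\phi:W\otimes\OO_B\to\mc P$ a morphism. It induces a section $\sigma$
of $\OO(1)\boxtimes\mc P$ on $\PP W\times B$. Denote by $C$ the zero
scheme of $\sigma$ and by $\pi:C\to B$ the projection. The fiber over
$b$ is the projective space $C_b=\PP\Ker(\phi_b)$.

Denote by $C^\circ\subset C$ the open set where the derivative $d\sigma$
is surjective. By the Jacobian criterion, it is the set where $C$ is
smooth of the \emph{expected dimension} $c=\dim(\PP W\times B)-r$.
\end{notat}

\begin{hyp}\label{hyp-arcs}
Every arc in $B$ lifts to an arc in $C^\circ$.
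\end{hyp}

We assume this for the rest of the section. Constant arcs show that
every fiber $C_b$ meets $C^\circ$, and in particular is nonempty.

Let $U\subset B$ be the dense open set where $\phi$ has its largest
rank. Then $\Ker(\phi|_U)$ is a nonzero subbundle of $W\otimes\OO_U$,
and $\pi^{-1}(U)$ is its projectivization. The subbundle gives a
morphism from $U$ to a Grassmannian. Resolve the singularities of the
closure of its graph, without changing the smooth locus \cite{Hir}. This
produces a smooth variety $\wt B$ and a proper morphism $u:\wt B\to B$,
an isomorphism over $U$, such that $\Ker(\phi|_U)$ extends to a
subbundle $\mc K\subset W\otimes\OO_{\wt B}$. Put
\[
\wt C=\PP\mc K\subset\PP W\times\wt B,
\qquad \wt\pi:\wt C\to\wt B .
\]
This is a smooth variety. The map $u^*\phi$ vanishes on $\mc K$, because
it does so over $U$. Hence $\mathrm{Id}\times u$ restricts to a proper
morphism $v:\wt C\to C$, which is an isomorphism over $\pi^{-1}(U)$.

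\begin{lem}\label{lem-fibers}
Every fiber of $\wt\pi$ meets $v^{-1}(C^\circ)$.
\end{lem}

\begin{proof}
Given a closed point $q\in\wt B$, choose an arc $\gamma$ in $\wt B$ with
closed point $q$ and generic point in $u^{-1}(U)$. By
Hypothesis~\ref{hyp-arcs} there is an arc $w$ in $\PP W$ such that
$(w,u\circ\gamma)$ is an arc in $C^\circ$. The generic point of the arc
$(w,\gamma)$ in $\PP W\times\wt B$ lies in $\wt C$, since $\wt C$ and
$C$ agree over $U$. As $\wt C$ is closed, it also contains the closed
point $(w(0),q)$. The image of this point under $v$ is in $C^\circ$.
\end{proof}

\begin{prop}\label{prop-cone}
Under Hypothesis~\ref{hyp-arcs}:
\begin{enumerate}
\item $C$ is an irreducible local complete intersection of dimension $c$;
\item $C$ is normal, hence integral;
\item $C$ is terminal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The set $v(\wt C)$ is closed and irreducible and contains the
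nonempty open set $\pi^{-1}(U)$. So it is an irreducible component of
$C$. Let $b\in B$ be a closed point. By Lemma~\ref{lem-fibers}, $C_b$
contains a point of $v(\wt C)\cap C^\circ$. This point is a smooth point
of $C$, so it lies on no other component. Since $C_b$ is irreducible, it
follows that $C_b\subset v(\wt C)$. Thus $C=v(\wt C)$ is irreducible. It
has dimension $c$ because $C^\circ\neq\emptyset$. Being locally defined
by $r$ equations in a smooth variety of dimension $c+r$, it is a local
complete intersection. In particular it is Cohen--Macaulay and
Gorenstein.

(2) The open set $\pi^{-1}(U)$ is smooth. Let $Z$ be an irreducible
component of its complement $\pi^{-1}(B- U)$. By (1), $Z$ has
codimension at least $1$ in $C$. Choose a closed point of $Z$ lying on
no other component of $\pi^{-1}(B-U)$. The fiber of $\pi$ through this
point is irreducible, so it is contained in $Z$. Therefore $Z$ meets
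$C^\circ$, and $Z-C^\circ$ has codimension at least $2$ in $C$. So $C$
is regular in codimension $1$, and it is normal by Serre's criterion
\cite[Thm.~23.8]{Ma}.

(3) The morphism $v$ is a resolution of $C$. A $v$-exceptional prime
divisor $E$ is contained in the proper closed subset
$\wt\pi^{-1}(\wt B-u^{-1}(U))$, so it is an irreducible component of
that subset. As $\wt\pi$ is a projective bundle, $E$ is a union of
fibers of $\wt\pi$. By Lemma~\ref{lem-fibers}, $E$ meets
$v^{-1}(C^\circ)$. Over $C^\circ$, the map $v$ is a birational morphism
of smooth varieties, and $K_{\wt C}-v^*K_C$ is the divisor of its
Jacobian determinant. The determinant vanishes along $E$, because $v$
contracts $E$. So the coefficient of $E$ is positive.
\end{proof}

\begin{rmk}
It would not be enough to lift points. For $B=\Spec\CC[t]$ and
$\phi=(t,0)$, the scheme $C=\{tw_0=0\}\subset\PP^1\times B$ is
reducible, although every fiber meets $C^\circ$.
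\end{rmk}

\section{Arcs of stable maps}\label{sec-arcs}

For $e\geq1$, the stack $\Kbm{\PP^n,e}$ is a smooth, proper, irreducible
Deligne--Mumford stack of dimension $(n+1)e+n-3$, see \cite{Kv,FP,KP}.
If $f:D\to\PP^n$ is one of its points, then $D$ is a connected nodal
curve with $H^1(D,\OO_D)=0$, and $L=f^*\OO(1)$ is globally generated of
degree $e$.

\begin{lem}\label{lem-pencil}
Let $D$ and $L$ be as above.
\begin{enumerate}
\item For $k\geq0$ we have $H^1(D,L^k)=0$ and $h^0(D,L^k)=ke+1$.
\item If $x,y\in H^0(D,L)$ have no common zero, then for $d\geq1$ the map
\[
H^0(D,L)^{\oplus d}\longrightarrow H^0(D,L^d),\qquad
(s_1,\dots,s_d)\longmapsto\sum_{i=1}^d s_i\,x^{d-i}y^{i-1}
\]
is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaf $L^k$ is a quotient of a direct sum of copies of $\OO_D$, and
$H^1$ is right exact on a curve. With Riemann--Roch this gives (1). For
$k\geq 1$, the Koszul sequence
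\[
0\longrightarrow L^{k-1}\longrightarrow L^k\oplus L^k
\xrightarrow{\ (x,y)\ }L^{k+1}\longrightarrow0
\]
and (1) give $H^0(L^{k+1})=xH^0(L^k)+yH^0(L^k)$. Item (2) follows by
induction on $d$.
\end{proof}

\begin{notat}\label{notat-chart}
Put $S_k=H^0(\PP^n,\OO(k))$, so that $\PP^N=\PP S_d$. By
Lemma~\ref{lem-pencil}(1), the spaces $H^0(D,L^k)$ are the fibers of a
locally free sheaf $\mc P_k$ of rank $ke+1$ on $\Kbm{\PP^n,e}$, namely
the direct image of $f^*\OO(k)$ from the universal curve. Its formation
commutes with base change. Pulling back forms gives a morphism
$\phi_k:S_k\otimes\OO\to\mc P_k$.

A \emph{chart} is an \'etale morphism $B\to\Kbm{\PP^n,e}$ from a
connected affine scheme; thus $B$ is a smooth variety. Given a chart, we
apply Notation~\ref{notat-C} with $W=S_d$ and with $\phi$ the pullback
of $\phi_d$. A family of stable maps $f$ factors through a family of
hypersurfaces $F=0$ exactly when $f^*F=0$. So the scheme $C$ is the base
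change of $C_d$ to $B$, and its expected dimension is
\[
c=N+\bigl((n+1)e+n-3\bigr)-(de+1)=N+(n+1-d)e+n-4 .
\]
\end{notat}

\begin{prop}\label{prop-lift}
If $d+e\leq n$, then Hypothesis~\ref{hyp-arcs} holds on every chart.
\end{prop}

\begin{proof}
Put $R=\CC[[t]]$ and let $\gamma:\Spec R\to B$ be an arc. Denote by $b$
its closed point and by $f:D\to\PP^n$ the stable map at $b$. A bar
denotes reduction modulo $t$.

The map $\gamma^*\phi_1:S_1\otimes R\to\gamma^*\mc P_1$ is a map of free
$R$-modules of ranks $n+1$ and $e+1$. Its image is free, so its kernel
is a direct summand, of rank at least $n-e\geq d$. Hence the kernel
contains elements $\ell_1,\dots,\ell_d$ such that
$\bar\ell_1,\dots,\bar\ell_d\in S_1$ are linearly independent.

Choose $x,y\in S_1$ with no common zero on the curve $f(D)$. The
sections $f^*x$ and $f^*y$ are linearly independent, since they generate
$L$ and $\deg L>0$. On the other hand $f^*\bar\ell_i=0$. So
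$x,y,\bar\ell_1,\dots,\bar\ell_d$ are linearly independent, and we
extend them to homogeneous coordinates on $\PP^n$. Define
\[
F=\sum_{i=1}^d\ell_i\,x^{d-i}y^{i-1}\in S_d\otimes R .
\]
Then $\bar F\neq0$. Also $F$ vanishes on the family of stable maps given
by $\gamma$, because each $\ell_i$ does. Thus $([F],\gamma)$ is an arc
in $C$ lifting $\gamma$. Since $C^\circ$ is open, it remains to show
that $d\sigma$ is surjective at $([\bar F],b)$.

Let $s=(s_1,\dots,s_d)\in H^0(D,L)^{\oplus d}$ and let $\epsilon^2=0$.
Define a morphism $f_s:D\times\Spec\CC[\epsilon]\to\PP^n$ by the
following sections of $L\otimes\CC[\epsilon]$:
\[
f_s^*\bar\ell_i=\epsilon s_i\quad(1\leq i\leq d),\qquad
f_s^*z=f^*z\quad\text{for every other coordinate }z .
\]
This is a first-order deformation of the stable map $f$. As the chart is
\'etale, it defines a tangent vector to $B$ at $b$. We have
\[
f_s^*\bar F=\epsilon\sum_{i=1}^d s_i\,(f^*x)^{d-i}(f^*y)^{i-1}.
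\]
The coefficient of $\epsilon$ is the value of $d\sigma$ on this tangent
vector, with $\bar F$ held fixed. By Lemma~\ref{lem-pencil}(2) these
values fill $H^0(D,L^d)$, which is the fiber of $\mc P_d$ at $b$.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{thm}\label{thm-main}
Let $d,e\geq 1$ and $d+e\leq n$. Then $C_d$ is an integral, normal,
local complete intersection stack of the expected dimension
$N+(n+1-d)e+n-4$. Its singularities are terminal, and in particular
canonical.
\end{thm}

\begin{proof}
By Propositions~\ref{prop-lift} and~\ref{prop-cone}, the base change of
$C_d$ to any chart is a normal, terminal, local complete intersection
variety of the expected dimension. These varieties form an \'etale cover
of $C_d$, so only integrality remains. The morphism
$C_d\to\Kbm{\PP^n,e}$ is proper, its fibers are nonempty projective
spaces, and its target is connected. So $C_d$ is connected. Being
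normal, it is integral.
\end{proof}

\begin{cor}\label{cor-main}
Let $e\geq 2$ and $d+e\leq n$, and let $X\subset\PP^n$ be a general
hypersurface of degree $d$. Then $\Kbm{X,e}$ is an integral, normal,
local complete intersection stack of dimension $(n+1-d)e+n-4$ with
terminal singularities.
\end{cor}

\begin{proof}
The stack $\Kbm{X,e}$ is the fiber of $h:C_d\to\PP^N$ over $[X]$. We
first show that all fibers of $h$ are nonempty and connected.

Let $X$ be any hypersurface of degree $d$. The lines on $X$ through a
given point of $X$ are cut out in $\PP^{n-1}$ by $d\leq n-2$ forms, so
they make up a nonempty connected set. Since $X$ is connected, the space
of pointed lines on $X$, and hence the space of lines on $X$, is
nonempty and connected. Let $Y\subset C_d$ be the closed locus where the
image of the stable map is a line. As $\Kbm{\PP^1,e}$ is connected, all
fibers of $h|_Y$ are nonempty and connected. Let $C_d\to T\to\PP^N$ be
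the Stein factorization of $h$. By Theorem~\ref{thm-main}, $T$ is
irreducible. The image of $Y$ in $T$ is closed and maps bijectively to
$\PP^N$, so for dimension reasons it is all of $T$. Thus $T\to\PP^N$ is
bijective, which proves the claim.

The rest is the usual Bertini argument, cf.\ \cite[Lemma 5.17]{KM}.
Cover $\Kbm{\PP^n,e}$ by finitely many charts. On each of them take the
resolution $v:\wt C\to C$ of Section~\ref{sec-cone}, and denote fibers
over a general point $[X]$ by a subscript $X$. The schemes $C^\circ_X$
and $\wt C_X$ are smooth, by generic smoothness. Passing to the general
fiber lowers by $N$ the dimension of $C$, of $\wt C$ and of each of
finitely many given subvarieties, unless it makes them empty. So $C_X$
is a local complete intersection of pure dimension $c-N$ which is
regular in codimension $1$, and hence normal. For the same reason
$v_X:\wt C_X\to C_X$ is a resolution, and each of its exceptional
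divisors lies in a $v$-exceptional divisor. By adjunction,
$K_{\wt C_X}-v_X^*K_{C_X}$ is the restriction of $K_{\wt C}-v^*K_C$, so
$C_X$ is terminal. Finally $\Kbm{X,e}$ is normal and connected, hence
integral.
\end{proof}

\begin{rmk}
The dimension in \cite[Cor.~7.6]{St} is printed with $n-3$ in place of
$n-4$. The count in Notation~\ref{notat-chart} gives $n-4$. For
instance, conics on a quadric threefold form a family of dimension $6$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps
and quantum cohomology}, Algebraic geometry---Santa Cruz 1995, Proc.
Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{G} J.~Glas, \emph{Canonical singularities on moduli spaces of
rational curves via the circle method}, arXiv:2405.16648.

\bibitem{GH} J.~Glas and M.~Hase-Liu, \emph{Terminal singularities of
the moduli space of curves on low degree hypersurfaces and the circle
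method}, arXiv:2412.14923.

\bibitem{HRS} J.~Harris, M.~Roth and J.~Starr, \emph{Rational curves on
hypersurfaces of low degree}, J. Reine Angew. Math. 571 (2004), 73--106.

\bibitem{Hir} H.~Hironaka, \emph{Resolution of singularities of an
algebraic variety over a field of characteristic zero I, II}, Ann. of
Math. 79 (1964), 109--203, 205--326.

\bibitem{KP} B.~Kim and R.~Pandharipande, \emph{The connectedness of the
moduli space of maps to homogeneous spaces}, Symplectic geometry and
mirror symmetry (Seoul, 2000), World Scientific, 2001, 187--201.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ.
Press, 1998.

\bibitem{Kv} M.~Kontsevich, \emph{Enumeration of rational curves via
torus actions}, The moduli space of curves (Texel Island, 1994), Progr.
Math. 129, Birkh\"auser, 1995, 335--368.

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
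Stud. Adv. Math. 8, Cambridge Univ. Press, 1986.

\bibitem{RY} E.~Riedl and D.~Yang, \emph{Kontsevich spaces of rational
curves on Fano hypersurfaces}, J. Reine Angew. Math. 748 (2019),
207--225.

\bibitem{St} J.~M.~Starr, \emph{The Kodaira dimension of spaces of
rational curves on low degree hypersurfaces}, arXiv:math/0305432.

\end{thebibliography}

\end{document}
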